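# Foliations by spheres with constant expansion and the Newton–Wigner center of an isolated system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Huisken–Yau foliation locates the center of energy of an isolated system. To see its dynamics as well, Metzger introduced two foliations by spheres with constant expansion (CE), which Nerz extended to weaker asymptotics. We determine what these foliations measure on asymptotically maximal initial data with timelike energy-momentum. Under the Regge–Teitelboim conditions they yield the rest mass, the linear momentum, the Newton–Wigner center and the rest-frame spin, and hence all ten Poincaré charges. Without any parity condition, we find their motion under the Einstein equations for arbitrary linear momentum. Both results follow from a comparison theorem for CE-foliations.

## Introduction

Huisken and Yau [HY] foliated the end of an asymptotically Schwarzschild manifold of positive mass by spheres of constant mean curvature (CMC), and defined the center of mass as the limit of their centers. Under the Regge–Teitelboim parity conditions [RT], this limit is the center of energy $C/E$, where $E$ is the ADM energy and $C$ the boost charge of [RT, BO]; see Huang [H1, H2], and also [N1, EK]. Under the strong form of these conditions, the foliation by constant spacetime mean curvature of Cederbaum and Sakovich [CS] has the same center. The survey [CM] describes the wider program of expressing asymptotic charges geometrically.

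Metzger [M] wanted a foliation that also carries dynamical information. In an initial data set $(M,g,K)$ he prescribed one of the null expansions $\theta^\pm=H\pm\operatorname{tr}_\Sigma K$. He constructed the two resulting CE-foliations for data close to Schwarzschild with small $K$. For York's trace-free model of $K$, he recovered the linear momentum $P$ from the leading-order drift of the leaves. A model that is not trace-free gave a different drift, so some condition on the slice is needed. Nerz [N3] proved existence for general asymptotically flat metrics, assuming $K=O(r^{-2})$ and smallness of several integrals of $K$. He also showed that the leaves are asymptotically independent of time if $P=0$.

This leaves two questions. Which physical quantities do the CE-foliations measure, and how do they move if $P\ne0$? We answer both for asymptotically maximal slices.

Assume $|P|<|E|$, let $J$ be the angular momentum, and put
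$$
m=\operatorname{sgn}(E)\sqrt{E^2-|P|^2},\qquad \xi=\frac{P}{E+m},\qquad 
\mathcal X(C,J)=\frac1m\Big(C+J\times\xi-\frac{C\cdot P}{E}\,\xi\Big). \tag{1}
$$
The point $X=\mathcal X(C,J)$ is the *Newton–Wigner center* [Pr, NW]. For elementary relativistic systems, it is the only position observable with the natural symmetries whose components Poisson commute [SG]. The vector $S=J-X\times P$ is the spin in the rest frame. Knowing $(m,\xi,X,S)$ is equivalent to knowing the ten Poincaré charges, because
$$
E=m\frac{1+|\xi|^2}{1-|\xi|^2},\qquad P=\frac{2m\,\xi}{1-|\xi|^2},\qquad C=EX+\xi\times S,\qquad J=X\times P+S. \tag{2}
$$

To a sphere $\Sigma$ with expansion $2/\sigma$ and outer unit normal $\nu$ we attach a center, a mass and a spin:
$$
z(\Sigma)=\frac1{|\Sigma|_\delta}\int_\Sigma x\,dA_\delta,\qquad 
m(\Sigma)=\frac{4\pi\sigma^2-|\Sigma|_g}{8\pi\sigma},\qquad 
s(\Sigma)=\frac\sigma{8\pi}\int_\Sigma K(\nu,\cdot)\wedge dx. \tag{3}
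$$
Here $\delta$ is the Euclidean metric of the asymptotic chart $x$. The last expression is a quasi-local angular momentum of Brown–York type [BrY]. We write $z^\pm_\sigma,m^\pm_\sigma,s^\pm_\sigma$ for these quantities on the leaf $\Sigma^\pm_\sigma$ with $\theta^\pm=2/\sigma$, and define the *area-corrected center*
$$
Z^\pm_\sigma=z^\pm_\sigma\pm\frac{\sigma\,m^\pm_\sigma}{E}\,\xi. \tag{4}
$$
We state short versions of the results here. The hypotheses are defined in Sections 1 and 5.

**Corollary 1 (Center and spin – special case of Theorems 3.1 and 4.2).** *Let $(M,g,K)$ be asymptotically flat and maximal with $E>|P|$, and assume the Regge–Teitelboim conditions. Then both CE-foliations exist, and as $\sigma\to\infty$,*
$$
m^\pm_\sigma\to m,\qquad \frac{z^\pm_\sigma}\sigma\to\pm\xi,\qquad \frac{Z^+_\sigma+Z^-_\sigma}2\to X,\qquad \frac{s^+_\sigma+s^-_\sigma}2\to S.
$$
*In particular, they determine all ten Poincaré charges. The uncorrected midpoints $\frac12(z^+_\sigma+z^-_\sigma)$ converge to a point of the Newton–Wigner trajectory $X+\mathbb RP$.*

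Thus the CE-foliations are to the Newton–Wigner center what the CMC-foliation is to the center of energy. The two centers differ by $S\times P/(E(E+m))$. To our knowledge, the Newton–Wigner center has not been realized by a geometric foliation before.

Some parity assumption is needed here: if $K=0$, both foliations are the CMC-foliation, whose centers can diverge [CN]. The underlying theorem needs none.

**Corollary 2 (Comparison – part of Theorem 4.1).** *Suppose two asymptotically flat, maximal initial data sets with $E>|P|$ agree to leading order, in the sense of Definition 1.2. Then their CE-foliations differ asymptotically by a translation, which is an explicit linear function of their relative charges.*

We obtain Corollary 1 by comparing the data with their mirror image. Comparing two slices of a spacetime gives the law of motion.

**Corollary 3 (Motion – special case of Theorem 5.1).** *Along an asymptotically flat, maximal temporal foliation with $E>|P|$, the CE-leaves asymptotically translate with velocity*
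$$
\frac{2E+m-m_\alpha}{m(E+m)}\,P,
$$
*where $m_\alpha$ is the monopole of the lapse. The corrected centers $Z^\pm_\sigma$ move with velocity $P/E$, whatever the value of $m_\alpha$.*

For $P=0$ this is the time independence found by Nerz. The velocity $P/E$ is known for the CMC-foliation [N2] and for the foliation of [CS]. The CE-leaves themselves do not in general move with this velocity.

## Structure of the paper and idea of the proof

Section 1 fixes the assumptions and defines the charges. Section 2 expresses moments of the expansion as flux integrals. Section 3 constructs the leaves, with the estimates needed later. The main theorems are in Sections 4 and 5.

In place of the continuity method of [M, N3], we use a Lyapunov–Schmidt reduction, as Ye [Y] and Eichmair–Koerber [EK] did for CMC-spheres. The proof has three ingredients.

- The first moment of $H$ on a sphere is a flux involving $E$ and $C$, as observed by Huang [H1, H2].
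- The first moment of $\operatorname{tr}_\Sigma K$ is the flux of the momentum tensor against a *conformal* Killing field. Such fluxes are conserved for transverse trace-free tensors (see Beig [Be]), and are almost conserved on asymptotically maximal slices.
- The nonlinear terms can displace a leaf by an unbounded amount, so they cannot be discarded. However, they cancel up to $o(1)$ between data sets that agree to leading order.

## 1. Assumptions and notation

All data are smooth. We identify the end of $M$ with the complement of a ball in $\mathbb R^3$ and write $r=|x|$. The notation $f=O_k(r^\beta)$ means $|\partial^lf|\le c\,r^{\beta-l}$ for $0\le l\le k$. Operators without a subscript $g$ are Euclidean. Constants $c$ may depend on the data, but not on the size of the surface considered.

Fix $\tau\in(\frac12,1]$ and $\varepsilon\in(0,2\tau-1)$, and put $\kappa=2+\varepsilon-\tau$. Then
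$$
2\tau>1+\varepsilon,\qquad \tau+\kappa=2+\varepsilon,\qquad 1+\varepsilon\le\kappa<1+\tau,\qquad \varepsilon<\tau. \tag{5}
$$
The energy and momentum densities are defined by the constraint equations
$$
16\pi\mu=\operatorname{Scal}_g-|K|_g^2+(\operatorname{tr}_gK)^2,\qquad 8\pi j=\operatorname{div}_g\big(K-(\operatorname{tr}_gK)g\big).
$$

**Definition 1.1 (Admissible data).** The data $(g,K)$ are *asymptotically flat* if
$$
g-\delta=O_2(r^{-\tau}),\qquad K=O_1(r^{-1-\tau}),\qquad \mu,\,j=O_0(r^{-3-\varepsilon}).
$$
They are *admissible* if they are also asymptotically maximal, meaning $\operatorname{tr}_gK=O_0(r^{-2-\varepsilon})$.

**Definition 1.2 (Comparable data, parity conditions).** Two admissible data sets $(g,K)$ and $(g',K')$ are *comparable* if
$$
g'-g=O_2(r^{-\kappa}),\qquad K'-K=O_1(r^{-1-\kappa}),
$$
$$
\mu'-\mu,\ j'-j=O_0(r^{-4-\varepsilon}),\qquad \operatorname{tr}_{g'}K'-\operatorname{tr}_gK=O_0(r^{-3-\varepsilon}).
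$$
The *mirror image* of $(g,K)$ is given by $\tilde g_{ik}(x)=g_{ik}(-x)$ and $\tilde K_{ik}(x)=-K_{ik}(-x)$. Admissible data satisfy the *Regge–Teitelboim conditions* if they are comparable with their mirror image.

Put $h=g-\delta$, $\Pi=K-(\operatorname{tr}K)\delta$ and $\mathcal S(h)=\operatorname{div}\operatorname{div}h-\Delta\operatorname{tr}h$. For an affine function $N$ and a Euclidean conformal Killing field $Y$, define the one-form
$$
U[N,Y]=\tfrac12\big(N(\operatorname{div}h-d\operatorname{tr}h)-h(\nabla N,\cdot)+(\operatorname{tr}h)\,dN\big)+\Pi(Y,\cdot).
$$
Differentiation gives
$$
\operatorname{div}U[N,Y]=\tfrac12N\,\mathcal S(h)+(\operatorname{div}\Pi)(Y)+\tfrac13(\operatorname{div}Y)\operatorname{tr}\Pi. \tag{6}
$$
Let $8\pi Q_\Sigma[N,Y]$ be the outward Euclidean flux of $U[N,Y]$ through $\Sigma$. We write $Q_R$ if $\Sigma=\{r=R\}$.

**Definition 1.3 (Charges).** For $e\in\mathbb R^3$, let
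$$
E_R=Q_R[1,0],\qquad P_R\cdot e=Q_R[0,e],\qquad C_R\cdot e=Q_R[e\cdot x,0],\qquad J_R\cdot e=Q_R[0,e\times x],
$$
$$
D_R=Q_R[0,x],\qquad B_R\cdot e=Q_R\big[0,(e\cdot x)x-\tfrac12r^2e\big].
$$
Limits as $R\to\infty$ are written without subscript. We call $D$ the *dilation charge*.

**Lemma 1.4 (Behavior of the charges).**

*(i) For admissible data, $E$ and $P$ exist. Each of*
$$
E_R-E,\quad P_R-P,\quad C_R/R,\quad J_R/R,\quad D_R/R,\quad B_R/R^2
$$
*is $O(R^{-\varepsilon})$ and has derivative $O(R^{-1-\varepsilon})$.*

*(ii) Comparable data have the same $E$ and $P$. The differences $E'_R-E_R$, $P'_R-P_R$ and $(B'_R-B_R)/R^2$ are $O(R^{-1-\varepsilon})$. There are relative charges $[C],[J],[D]$ with*
$$
C'_R-C_R=[C]+O(R^{-\varepsilon}),\quad J'_R-J_R=[J]+O(R^{-\varepsilon}),\quad D'_R-D_R=[D]+O(R^{-\varepsilon}).
$$

*(iii) Under the Regge–Teitelboim conditions, $C$, $J$ and $D$ exist. The charges of the data relative to their mirror image are $2C$, $2J$ and $2D$.*

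*Proof.* The quantities $\mathcal S(h)-16\pi\mu$ and $\operatorname{div}\Pi-8\pi j$ are sums of terms of type $h\,\partial^2h$, $\partial h\,\partial h$, $KK$, $h\,\partial K$ and $K\,\partial h$, with coefficients smooth in $h$. Likewise, $\operatorname{tr}\Pi+2\operatorname{tr}_gK$ is of type $hK$. By (5),
$$
\mathcal S(h),\ \ \operatorname{div}\Pi,\ \ r^{-1}\operatorname{tr}\Pi\ =\ O(r^{-3-\varepsilon}). \tag{7}
$$
For comparable data, the quadratic terms differ by $O(r^{-2-\tau-\kappa})$. Hence
$$
\mathcal S(h'-h),\ \ \operatorname{div}(\Pi'-\Pi),\ \ r^{-1}\operatorname{tr}(\Pi'-\Pi)\ =\ O(r^{-4-\varepsilon}). \tag{8}
$$
Now integrate $8\pi\frac{d}{dR}Q_R=\int_{\{r=R\}}\operatorname{div}U$, using (6) and $\varepsilon<1$. With (7) this proves (i). With (8) it proves (ii), since $E'_R-E_R$ and $P'_R-P_R$ are $O(R^{1-\kappa})$ and thus tend to zero. Passing to the mirror image changes the signs of $C_R$, $J_R$ and $D_R$, so (iii) follows from (ii). ∎

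These are the usual charges. Using $K-(\operatorname{tr}_gK)g$ instead of $\Pi$ changes $P_R$ by $O(R^{1-2\tau})$. Under the parity conditions, it changes $J_R$ by $O(R^{2-\tau-\kappa})$.

If $|P|<|E|$, the quantities in (1) satisfy
$$
\xi\cdot P=E-m,\qquad |\xi|^2=\frac{E-m}{E+m}<1. \tag{9}
$$

## 2. Linearization and moments of the expansion

We treat $\theta^+$; the case of $\theta^-$ follows on replacing $K$ by $-K$. The Euclidean unit sphere has $H=2$, and spheres are oriented by their outer normal.

Let $\|\cdot\|$ be the norm of $W^{2,4}(\mathbb S^2)\subset C^1(\mathbb S^2)$. For large $\sigma$, $|\zeta|<1$ and small $w\in W^{2,4}(\mathbb S^2)$, let $\Sigma(\sigma,\zeta,w)$ be the surface parametrized by
$$
\mathbb S^2\ni n\longmapsto\sigma\big(\zeta+(1+w(n))\,n\big).
$$
Ambient tensors are always evaluated at this point of the surface, not on the nearby round sphere. This avoids a loss of derivatives. Put
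$$
\Theta=\sigma\theta^+-2,\qquad b=(w,\nabla w,h,\sigma\,\partial h,\sigma K),\qquad y=\frac x\sigma-\zeta.
$$

The symbol $\mathcal R$ stands for any expression
$$
\Psi_0(n,b)+\Psi_1(n,b)\cdot\nabla^2w,\qquad \Psi_0=O(|b|^2),\quad\Psi_1=O(|b|),
$$
where $\Psi_0,\Psi_1$ are smooth for small $b$ and do not depend on $\sigma$, $\zeta$ or the data. Integrals without a domain are over $\mathbb S^2$. For $e\in\mathbb R^3$, let
$$
Y_e=(e\cdot y)\,y+\tfrac12(1-|y|^2)\,e.
$$
This is a conformal Killing field, and it equals $(e\cdot y)y$ on $\{|y|=1\}$.

**Proposition 2.1 (Flux identities).** *On $\Sigma=\Sigma(\sigma,\zeta,w)$ we have*
$$
\Theta=-(\Delta_{\mathbb S^2}+2)w+L+\mathcal R, \tag{10}
$$
*where $L$ is linear in $(h,\sigma\partial h,\sigma K)$, with coefficients that are fixed smooth functions of $n$. With $m(\Sigma)$ and $s(\Sigma)$ defined by (3),*
$$
-\frac\sigma{8\pi}\int\Theta\,(e\cdot n)=Q_\Sigma[e\cdot y,Y_e]+\sigma\!\int\!\mathcal R, \tag{11}
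$$
$$
m(\Sigma)-\frac\sigma{8\pi}\int\Theta=Q_\Sigma[1,y]+\sigma\!\int\!\mathcal R, \tag{12}
$$
$$
\sigma^{-1}e\cdot s(\Sigma)=Q_\Sigma[0,e\times y]+\sigma\!\int\!\mathcal R. \tag{13}
$$

*Proof.* By scaling, we may take $\sigma=1$. The function $\Theta$ is smooth in $(n,b)$ and affine in $\nabla^2w$. Let $e_1,e_2$ be an oriented orthonormal frame of $T_n\mathbb S^2$. The first variation of the mean curvature with respect to the surface and the metric gives (10), with
$$
L=\tfrac12(\partial_nh)(e_A,e_A)-(\partial_{e_A}h)(e_A,n)+h(n,n)-h(e_A,e_A)-\Pi(n,n),
$$
summed over $A=1,2$.

The one-form $\beta=h(n,\cdot)|_{T\mathbb S^2}$ satisfies
$$
\operatorname{div}_{\mathbb S^2}\beta=(\partial_{e_A}h)(e_A,n)+h(e_A,e_A)-2h(n,n)+\mathcal R.
$$
The remainder arises because $h$ is evaluated at $\zeta+(1+w)n$. Therefore
$$
L=-\tfrac12(\operatorname{div}h-d\operatorname{tr}h)(n)-\tfrac12\operatorname{div}_{\mathbb S^2}\beta-\tfrac12h(e_A,e_A)-\Pi(n,n)+\mathcal R. \tag{14}
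$$

The Euclidean vector area element of $\Sigma$ is $(1+w)^2n-(1+w)\nabla w$, and $y=(1+w)n$ on $\Sigma$. Since $U$ is linear in $(h,\partial h,K)$, we may replace both by $n$ in each of the three fluxes, at the cost of $\int\mathcal R$.

Multiply (10) by $e\cdot n$ and integrate. The term $(\Delta_{\mathbb S^2}+2)w$ drops out. Integrating $\operatorname{div}_{\mathbb S^2}\beta$ by parts in (14) gives
$$
-\int\Theta\,(e\cdot n)=\int\Big[\tfrac12\big((e\cdot n)(\operatorname{div}h-d\operatorname{tr}h)(n)-h(e,n)+(e\cdot n)\operatorname{tr}h\big)+\Pi\big((e\cdot n)n,n\big)+\mathcal R\Big].
$$
This is (11).

Next, $|\Sigma|_g=4\pi+\int\big(2w+\tfrac12h(e_A,e_A)+\mathcal R\big)$. Adding the integral of (10) and using (14), we obtain
$$
|\Sigma|_g-4\pi+\int\Theta=-\int\Big[\tfrac12(\operatorname{div}h-d\operatorname{tr}h)(n)+\Pi(n,n)+\mathcal R\Big].
$$
This is (12).

Finally, the pullback of $K(\nu,\cdot)\wedge d(e\cdot x)$, evaluated on $(e_1,e_2)$, is $K(n,e\times n)+\mathcal R=\Pi(e\times n,n)+\mathcal R$. This gives (13). ∎

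## 3. Existence of the CE-foliations and uniqueness of their leaves

Since $P$ is not assumed to be small, we cannot use the existence theorems of [M, N3]. The following version is the one we need. It does not contain [N3, Thm 3.1], which allows some slices that are not asymptotically maximal.

**Theorem 3.1 (The CE-foliations).** *Let $(g,K)$ be admissible with $|P|<|E|$. For large $\sigma$, there are smooth spheres $\Sigma^\pm_\sigma=\Sigma(\sigma,\zeta^\pm_\sigma,w^\pm_\sigma)$ with $\theta^\pm=2/\sigma$ and*
$$
\zeta^\pm_\sigma=\pm\xi+O(\sigma^{-\varepsilon}),\quad \|w^\pm_\sigma\|=O(\sigma^{-\tau}),\quad z^\pm_\sigma=\sigma\zeta^\pm_\sigma+O(\sigma^{-\varepsilon}),\quad m^\pm_\sigma=m+O(\sigma^{-\varepsilon}).
$$
*Each of the maps $\Phi^\pm(\sigma,n)=\sigma\big(\zeta^\pm_\sigma+(1+w^\pm_\sigma(n))n\big)$ is a $C^1$-diffeomorphism from some $(\sigma_0,\infty)\times\mathbb S^2$ onto the complement of a compact set.*

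*For every $\rho\in(|\xi|,1)$ there is $\delta_1>0$ with the following property. If $\sigma$ is large, $|\zeta|\le\rho$, $\|w\|\le\delta_1$ and $\Sigma(\sigma,\zeta,w)$ has $\theta^\pm=2/\sigma$, then this surface is $\Sigma^\pm_\sigma$.*

The leading-order drift of the leaves was computed for York's model in [M, Prop. 7.1].

Fix $\rho<1$. We must control how all quantities depend both on the parameters and on the data.

**Notation 3.2 (Negligible terms).** We compare a quantity $f$, computed at $(\sigma,\zeta)$ for $(g,K)$, with its value $f'$ at $(\sigma',\zeta')$ for comparable data $(g',K')$. Here $|\zeta|,|\zeta'|\le\rho$ and $\sigma\le\sigma'\le2\sigma$. Put
$$
d=|\zeta'-\zeta|+\frac{\sigma'-\sigma}{\sigma}.
$$
Let $\chi=0$ if the two data sets are identical, and $\chi=1$ otherwise. We call $f$ *negligible*, and denote it by $\mathcal N$, if for large $\sigma$
$$
|f|\le c\,\sigma^{-\varepsilon},\qquad |f'-f|\le c\,\sigma^{-\varepsilon}\big(d+\chi\sigma^{-1}\big). \tag{15}
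$$

**Lemma 3.3 (Reduction).** *There is $\delta_0>0$ with the following property. For large $\sigma$ and $|\zeta|\le\rho$, exactly one $w=w(\sigma,\zeta)$ satisfies*
$$
\|w\|\le\delta_0,\qquad \int w\,n=0,\qquad \Theta\in\operatorname{span}\{n^1,n^2,n^3\}.
$$
*It depends smoothly on $(\sigma,\zeta)$, and*
$$
\|w\|\le c\,\sigma^{-\tau},\qquad \|w'-w\|\le c\,(\sigma^{-\tau}d+\chi\sigma^{-\kappa}). \tag{16}
$$
*For this $w$, every term $\sigma\int\mathcal R$ is negligible.*

*Proof.* For small $\delta_0$, the surfaces lie in $\{(1-\rho)\sigma/2\le r<2\sigma\}$. First let $w,w'$ be arbitrary with norms at most $\delta_0$, and put
$$
q=\|w\|+\|w'\|+\sigma^{-\tau},\qquad \lambda=\sigma^{-\tau}d+\chi\sigma^{-\kappa}.
$$
The components $(h,\sigma\partial h,\sigma K)$ of $b$ are $O(\sigma^{-\tau})$. By the mean value theorem and Definitions 1.1 and 1.2, their primed and unprimed values differ by at most $c(\sigma^{-\tau}\|w'-w\|+\lambda)$. Hence
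$$
\begin{aligned}
\|L\|_{L^4}&\le c\,\sigma^{-\tau},&\qquad \|L'-L\|_{L^4}&\le c\,(\sigma^{-\tau}\|w'-w\|+\lambda),\\
\|\mathcal R\|_{L^4}&\le c\,q^2,& \|\mathcal R'-\mathcal R\|_{L^4}&\le c\,q\,(\|w'-w\|+\lambda).
\end{aligned} \tag{17}
$$

Let $\perp$ denote the $L^2$-projection onto the orthogonal complement of $\operatorname{span}\{n^i\}$. On that complement, $\Delta_{\mathbb S^2}+2:W^{2,4}\to L^4$ is invertible. By (10), the conditions on $w$ amount to
$$
w=(\Delta_{\mathbb S^2}+2)^{-1}(L+\mathcal R)^\perp.
$$
By (17), the right side is a contraction of the $\delta_0$-ball in that complement if $\delta_0$ is small and $\sigma$ is large. The same estimates give (16). The contraction is smooth in $(\sigma,\zeta,w)$, because the data are smooth and $W^{2,4}\subset C^1$. So its fixed point is smooth in $(\sigma,\zeta)$.

Inserting (16) into (17) gives
$$
\sigma\|\mathcal R\|_{L^4}\le c\,\sigma^{1-2\tau},\qquad \|\sigma'\mathcal R'-\sigma\mathcal R\|_{L^4}\le c\,(\sigma^{1-2\tau}d+\chi\sigma^{1-\tau-\kappa}).
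$$
By (5), these imply (15). ∎

From now on $\Sigma=\Sigma(\sigma,\zeta,w(\sigma,\zeta))$. This surface has $\theta^+=2/\sigma$ if and only if
$$
F(\sigma,\zeta):=-\frac\sigma{8\pi}\int\Theta\,n
$$
vanishes.

**Proposition 3.4 (The reduced equation).** *Put $V(\zeta)=(\zeta\cdot P-E)\,\zeta+\frac12(1-|\zeta|^2)P$. Then*
$$
F(\sigma,\zeta)=V(\zeta)+\sigma^{-1}\big(C_{2\sigma}+J_{2\sigma}\times\zeta-D_{2\sigma}\,\zeta\big)+\mathcal N, \tag{18}
$$
$$
m(\Sigma)=E-\zeta\cdot P+\sigma^{-1}D_{2\sigma}+\mathcal N, \tag{19}
$$
$$
\sigma^{-1}s(\Sigma)=\sigma^{-1}J_{2\sigma}-\zeta\times P+\mathcal N. \tag{20}
$$

*Proof.* We have $\int\Theta=0$. By Lemma 3.3, it suffices to evaluate the three fluxes in (11)–(13).

Let $(N,Y)$ be one of the three pairs, and let $\Omega$ be the region between $\Sigma$ and $\{r=2\sigma\}$. We claim that
$$
8\pi\,(Q_{2\sigma}-Q_\Sigma)[N,Y]=\int_\Omega\operatorname{div}U[N,Y]\,dx
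$$
is negligible. On $\Omega$, the quantities $N$, $Y$ and $\sigma\operatorname{div}Y$ are bounded. By (6) and (7), the integrand is $O(\sigma^{-3-\varepsilon})$, which gives the first bound in (15).

For the second bound, note that $N$, $Y$ and $\sigma\operatorname{div}Y$ change by $O(d)$ at a fixed point $x$. By (7) and (8), the two integrands differ on $\Omega\cap\Omega'$ by at most $c\,\sigma^{-3-\varepsilon}(d+\chi\sigma^{-1})$. By (16), the parametrizations of the boundaries differ by at most $c\,\sigma(d+\chi\sigma^{-\kappa})$. The boundaries are uniformly Lipschitz radial graphs, so the symmetric difference of $\Omega$ and $\Omega'$ has volume at most $c\,\sigma^3(d+\chi\sigma^{-1})$. This proves the claim.

It remains to compute $Q_{2\sigma}$. Substituting $y=x/\sigma-\zeta$ gives
$$
Y_e=\frac{(e\cdot x)x-\frac12r^2e}{\sigma^2}+\frac{(\zeta\times e)\times x-(e\cdot\zeta)\,x}{\sigma}+(e\cdot\zeta)\zeta+\tfrac12(1-|\zeta|^2)e.
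$$
Therefore $Q_{2\sigma}[e\cdot y,Y_e]$ is the scalar product of $e$ with
$$
(\zeta\cdot P_{2\sigma}-E_{2\sigma})\zeta+\tfrac12(1-|\zeta|^2)P_{2\sigma}+\frac{C_{2\sigma}+J_{2\sigma}\times\zeta-D_{2\sigma}\zeta}{\sigma}+\frac{B_{2\sigma}}{\sigma^2}.
$$
Similarly,
$$
Q_{2\sigma}[1,y]=E_{2\sigma}-\zeta\cdot P_{2\sigma}+\frac{D_{2\sigma}}\sigma,\qquad Q_{2\sigma}[0,e\times y]=e\cdot\Big(\frac{J_{2\sigma}}\sigma-\zeta\times P_{2\sigma}\Big).
$$
By Lemma 1.4, the terms $E_{2\sigma}-E$, $P_{2\sigma}-P$ and $B_{2\sigma}/\sigma^2$ are negligible. ∎

*Proof of Theorem 3.1.* We treat the upper sign and take $\rho>|\xi|$.

*Existence.* If $P=0$, then $V(\zeta)=-E\zeta$. If $P\neq0$, a zero of $V$ in the open unit ball has the form $aP/|P|$ with $|P|(1+a^2)=2Ea$. In both cases, $\xi$ is the only zero in that ball. By (9),
$$
DV(\xi)\eta=(\xi\cdot P-E)\eta+(\eta\cdot P)\xi-(\eta\cdot\xi)P=-m\,\eta. \tag{21}
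$$

By (18) and Lemma 1.4(i), the difference $F-V$ satisfies (15) for fixed data, that is, with $\chi=0$. Hence for large $\sigma$ the map $\zeta\mapsto\zeta+F(\sigma,\zeta)/m$ is a contraction of a small fixed ball about $\xi$. Also, $F(\sigma,\cdot)$ has no zero in the rest of $\{|\zeta|\le\rho\}$. So there is exactly one zero $\zeta_\sigma$. It depends smoothly on $\sigma$, and (15) gives
$$
|\zeta_\sigma-\xi|+\sigma|\partial_\sigma\zeta_\sigma|\le c\,\sigma^{-\varepsilon}.
$$
By (16), the function $w_\sigma=w(\sigma,\zeta_\sigma)$ satisfies $\|w_\sigma\|+\sigma\|\partial_\sigma w_\sigma\|\le c\,\sigma^{-\tau}$. It is smooth by elliptic regularity. Since $\int w_\sigma n=0$, we have $z^+_\sigma=\sigma\zeta_\sigma+O(\sigma\|w_\sigma\|^2)$, and the error is $O(\sigma^{-\varepsilon})$. The estimate for $m^+_\sigma$ follows from (19) and (9).

*Foliation.* Identify $(\sigma,n)$ with $x=\sigma n$. The bounds above say that
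$$
\Phi^+(x)=x+|x|\,\xi+G(x),\qquad G\in C^1,\quad G=O_1(r^{1-\varepsilon}).
$$
Cut $G$ off inside a sufficiently large ball. Since $|\xi|<1$, the map $x\mapsto|x|\xi+G(x)$ then has Lipschitz constant less than one on $\mathbb R^3$. So near infinity $\Phi^+$ is $C^1$ and agrees with a bi-Lipschitz homeomorphism of $\mathbb R^3$. This proves the foliation property.

*Uniqueness.* If $\int w\,n=0$, uniqueness follows from Lemma 3.3 and the uniqueness of $\zeta_\sigma$. In general, write the same surface as $\Sigma(\sigma,\zeta+a,w_a)$ for small $a\in\mathbb R^3$. Then
$$
\|w_a\|\le c\,(\|w\|+|a|),\qquad |w_a+a\cdot n|\le c\,(\|w\|+|a|^2).
$$
Brouwer's theorem, applied to $a\mapsto a+\frac3{4\pi}\int w_a n$, gives $a=O(\|w\|)$ with $\int w_a n=0$. The first case now applies, with a slightly larger $\rho$. ∎

## 4. Comparison of CE-foliations, center and spin

**Theorem 4.1 (Comparison).** *Let $(g,K)$ and $(g',K')$ be comparable, with $|P|<|E|$. Put*
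$$
v=\frac1m\big([C]+[J]\times\xi-[D]\,\xi\big). \tag{22}
$$
*Then, for both signs and uniformly on $\mathbb S^2$,*
$$
\Phi'^{\pm}(\sigma,\cdot)-\Phi^\pm(\sigma,\cdot)=v+O(\sigma^{-\varepsilon}).
$$
*Moreover, the following limits hold, with errors $O(\sigma^{-\varepsilon})$:*
$$
\begin{aligned}
z'^{\pm}_\sigma-z^\pm_\sigma&\to v,&\qquad \sigma\,(m'^{\pm}_\sigma-m^\pm_\sigma)&\to\pm\big([D]-P\cdot v\big),\\
s'^{\pm}_\sigma-s^\pm_\sigma&\to[J]-v\times P,& Z'^{\pm}_\sigma-Z^\pm_\sigma&\to\mathcal X([C],[J]).
\end{aligned} \tag{23}
$$

Neither data set needs to have a center of mass or an angular momentum of its own.

**Theorem 4.2 (Newton–Wigner center and spin).** *Let $(g,K)$ be admissible with $|P|<|E|$, and assume the Regge–Teitelboim conditions. Put $X=\mathcal X(C,J)$ and $S=J-X\times P$. Then*
$$
\tfrac12(Z^+_\sigma+Z^-_\sigma)=X+O(\sigma^{-\varepsilon}),\qquad \tfrac12(s^+_\sigma+s^-_\sigma)=S+O(\sigma^{-\varepsilon}),
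$$
$$
\tfrac12(z^+_\sigma+z^-_\sigma)=X-\Big(D-\frac{C\cdot P}{E}\Big)\frac\xi m+O(\sigma^{-\varepsilon}).
$$

*Proof of Theorem 4.1.* Take the upper sign and let $\eta=\zeta'_\sigma-\zeta_\sigma$. Both $\zeta_\sigma$ and $\zeta'_\sigma$ are $\xi+O(\sigma^{-\varepsilon})$. By (21),
$$
V(\zeta'_\sigma)-V(\zeta_\sigma)=-m\eta+O(\sigma^{-\varepsilon}|\eta|).
$$
By Lemma 1.4, the middle terms of (18) for the two data sets differ by
$$
\sigma^{-1}\big([C]+[J]\times\xi-[D]\xi\big)+O\big(\sigma^{-\varepsilon}(|\eta|+\sigma^{-1})\big).
$$
By (15), with $d=|\eta|$, the negligible terms differ by $O\big(\sigma^{-\varepsilon}(|\eta|+\sigma^{-1})\big)$. Subtracting $F(\sigma,\zeta_\sigma)=0$ from $F'(\sigma,\zeta'_\sigma)=0$ therefore gives
$$
0=-m\eta+\frac{m\,v}{\sigma}+O\big(\sigma^{-\varepsilon}(|\eta|+\sigma^{-1})\big).
$$
This implies first $\eta=O(\sigma^{-1})$, and then $\sigma\eta=v+O(\sigma^{-\varepsilon})$. By (16) and (5),
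$$
\sigma\|w'_\sigma-w_\sigma\|\le c\,(\sigma^{-\tau}+\sigma^{1-\kappa})\le c\,\sigma^{-\varepsilon}.
$$
This proves the claims for $\Phi^+$ and $z^+_\sigma$. Taking differences in (19) and (20) in the same way, and multiplying by $\sigma$, proves the claims for $m^+_\sigma$ and $s^+_\sigma$.

Replacing $K,K'$ by $-K,-K'$ changes the signs of $P$, $\xi$, $[J]$, $[D]$ and $s(\Sigma)$. It leaves $v$ unchanged. This gives the corresponding statements for the lower sign.

Finally, (9) and (22) give
$$
[D]-P\cdot v=\frac{E\,[D]-P\cdot[C]}{m}.
$$
By (4), for either sign, $Z'^{\pm}_\sigma-Z^\pm_\sigma$ tends to
$$
v+\frac{[D]-P\cdot v}{E}\,\xi=\frac1m\Big([C]+[J]\times\xi-\frac{P\cdot[C]}{E}\,\xi\Big)=\mathcal X([C],[J]).\qquad∎
$$

*Proof of Theorem 4.2.* Let $\iota(x)=-x$. The mirror image is $(\tilde g,\tilde K)=(\iota^*g,-\iota^*K)$. So $-\Sigma^-_\sigma$ has $\theta^+=2/\sigma$ with respect to it. By the uniqueness part of Theorem 3.1,
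$$
\tilde\Sigma^+_\sigma=-\Sigma^-_\sigma .
$$
It follows that $\tilde z^+_\sigma=-z^-_\sigma$, $\tilde m^+_\sigma=m^-_\sigma$ and $\tilde Z^+_\sigma=-Z^-_\sigma$. Furthermore,
$$
\tilde K(\tilde\nu,\cdot)\wedge dx=\iota^*\big(K(\nu,\cdot)\wedge dx\big),
$$
and $\iota$ reverses the orientation of the spheres. Hence $\tilde s^+_\sigma=-s^-_\sigma$.

Apply Theorem 4.1 with the upper sign, taking the mirror image as the unprimed data. By Lemma 1.4(iii), the relative charges are $2C$, $2J$ and $2D$. Thus
$$
\frac v2=\frac{C+J\times\xi-D\xi}{m}=X-\Big(D-\frac{C\cdot P}E\Big)\frac\xi m.
$$
Since $\xi\times P=0$, we have $v\times P=2X\times P$. The three claims now follow from (23). ∎

**Remark 4.3 (Interpretation).**

(a) By (1) and (9), $mS=EJ-C\times P-(J\cdot P)\xi$. Therefore
$$
m^2|S|^2=|EJ-C\times P|^2-(J\cdot P)^2,
$$
which is the square of the Pauli–Lubański vector. So the mass and spin of the leaves give the two Casimir invariants of the Poincaré group.

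(b) Nerz's weighted expansions $H+a\operatorname{tr}_\Sigma K$, $|a|\le1$, are covered by applying the theorems to $(g,aK)$. The resulting center is
$$
\frac CE+\frac{a^2\,(EJ-C\times P)\times P}{E\,m_a(E+m_a)},\qquad m_a=\operatorname{sgn}(E)\sqrt{E^2-a^2|P|^2}.
$$
It is the Huisken–Yau center for $a=0$ and the Newton–Wigner center for the null directions $a=\pm1$.

(c) Let $g=(1+E/2r)^4\delta$ and $n=x/r$. Let $K$ be the Bowen–York tensor [BoY]
$$
K=\frac3{2r^2}\big(P\otimes n+n\otimes P-(P\cdot n)(\delta-n\otimes n)\big)+\frac3{r^3}\big((J\times n)\otimes n+n\otimes(J\times n)\big).
$$
If $|P|<E$, Theorem 4.2 applies, with $C=D=0$. The CMC-spheres are centered at the origin, while the midpoints of the CE-spheres converge to $J\times P/(m(E+m))$.

If the aim is only to recover the charges, maximality can be removed by a canonical modification of $K$. This costs one derivative.

**Proposition 4.4 (General slices).** *Let $(M,g,K)$ be asymptotically flat with $\tau<1$, complete, connected, without boundary and with one end. Assume $g-\delta=O_3(r^{-\tau})$ and $K=O_2(r^{-1-\tau})$. Then $\Delta_gf=\operatorname{tr}_gK$ has a solution $f=O_3(r^{1-\tau})$, unique up to a constant. With $K^\circ=K-\operatorname{Hess}_gf$, the data $(g,K^\circ)$ are admissible and have the same $E$ and $P$ as $(g,K)$.*

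*Suppose in addition that*
$$
g-\tilde g=O_3(r^{-\kappa}),\qquad K-\tilde K=O_2(r^{-1-\kappa}),\qquad \mu-\tilde\mu,\ j-\tilde j=O_0(r^{-4-\varepsilon}).
$$
*Then $(g,K^\circ)$ satisfies the Regge–Teitelboim conditions and has the same $C$ and $J$ as $(g,K)$. If $|P|<|E|$, its CE-foliations therefore determine all ten charges of $(g,K)$.*

*Proof.* Fix $\gamma\in(0,1)$. We use the standard fact that the map of weighted Hölder spaces
$$
\Delta_g:C^{3,\gamma}_\beta(M)\to C^{1,\gamma}_{\beta-2}(M)
$$
is an isomorphism for $-1<\beta<0$, and is onto with kernel the constants for $0<\beta<1$. This follows from [Ba, §2] or [LP, §9] together with interior Schauder estimates. Taking $\beta=1-\tau$ gives $f$.

We have $\operatorname{tr}_gK^\circ=0$ and
$$
16\pi(\mu^\circ-\mu)=|K|_g^2-(\operatorname{tr}_gK)^2-|K^\circ|_g^2,\qquad 8\pi(j^\circ-j)=-\operatorname{Ric}_g(\nabla_gf,\cdot). \tag{24}
$$
Both expressions are $O(r^{-2-2\tau})$, so $(g,K^\circ)$ is admissible. Next,
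$$
\Pi^\circ-\Pi=-\big(\partial^2f-(\Delta f)\delta\big)+T,
$$
where $T=O(r^{-1-2\tau})$ is bilinear in $\partial f$ and the Christoffel symbols. The first tensor is divergence-free for every function $f$. Extending $f$ from the end to $\mathbb R^3$ shows that it has no flux against Killing fields. Hence $P^\circ=P$.

Now make the additional assumptions. On the end, $\tilde f(x)=-f(-x)$ solves $\Delta_{\tilde g}\tilde f=\operatorname{tr}_{\tilde g}\tilde K$. Extend $\tilde f$ smoothly to $M$. Then $\Delta_g(f-\tilde f)\in C^{1,\gamma}_{-1-\kappa}$. Using the fact above with $\beta=1-\kappa$ and $\beta=1-\tau$, we get
$$
f-\tilde f=\text{const}+O_3(r^{1-\kappa}).
$$
The mirror image of $K^\circ$ is $\tilde K-\operatorname{Hess}_{\tilde g}\tilde f$. With (24) and (5), this gives the Regge–Teitelboim conditions. Only the even part of $T$ contributes to $J^\circ_R-J_R$, and that part is $O(r^{-1-\tau-\kappa})$. So $J^\circ_R-J_R=O(R^{-\varepsilon})$. Finally, $E$ and $C$ depend on $g$ alone. ∎

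## 5. Evolution in time

Consider a Lorentzian metric $-\alpha^2dt^2+g_t$ on $[0,t_1]\times\{r>R_0\}$, with Ricci tensor $\widehat{\operatorname{Ric}}$ and $K_t=-\frac1{2\alpha}\partial_tg_t$. The symbol $\widehat O_k$ is defined like $O_k$, but is uniform in $t$ and counts derivatives in $t$ as well as in $x$. We call the temporal foliation *asymptotically flat and asymptotically maximal* if
$$
\alpha-1,\ g_t-\delta=\widehat O_3(r^{-\tau}),\qquad \widehat{\operatorname{Ric}}=\widehat O_1(r^{-3-\varepsilon}),\qquad \operatorname{tr}_{g_t}K_t=\widehat O_1(r^{-2-\varepsilon}). \tag{25}
$$
The second condition holds for vacuum solutions of the Einstein equations and for suitably decaying matter. We assume more derivatives than [N3], but no symmetry of the data or of the lapse. The *monopole of the lapse* is
$$
m_\alpha(t)=\lim_{R\to\infty}\frac1{4\pi}\int_{\{r=R\}}\partial_r\alpha\,dA_\delta .
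$$

**Theorem 5.1 (Motion of the CE-spheres).** *Assume (25), and assume $|P|<|E|$ at $t=0$. Then $E$ and $P$ are constant, $m_\alpha$ exists, and for every $t\in[0,t_1]$,*
$$
\Phi^\pm_t(\sigma,\cdot)-\Phi^\pm_0(\sigma,\cdot)=t\,\frac PE-\frac\xi m\int_0^t\Big(m_\alpha(t')-E-\frac{|P|^2}{E}\Big)dt'+O(\sigma^{-\varepsilon}). \tag{26}
$$
*Furthermore,*
$$
Z^\pm_\sigma(t)-Z^\pm_\sigma(0)=t\,\frac PE+O(\sigma^{-\varepsilon}),\qquad s^\pm_\sigma(t)-s^\pm_\sigma(0)=O(\sigma^{-\varepsilon}).
$$

By Theorem 4.1, it suffices to compute the relative charges of two slices.

**Proposition 5.2 (Evolution of the charges).** *Under (25), the slices are admissible and pairwise comparable, and $m_\alpha$ exists. The charges of the slice at time $t$ relative to the slice at time $0$ are*
$$
[C]=tP,\qquad [J]=0,\qquad [D]=\int_0^t\big(m_\alpha(t')-E\big)\,dt'.
$$

*Proof.* By the Gauss and Codazzi equations, $\mu,j=\widehat O_1(r^{-3-\varepsilon})$. Also $K=\widehat O_2(r^{-1-\tau})$. So the slices are admissible. Integrating in $t$ and using $\kappa<1+\tau$ shows that they are comparable.

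Let $\operatorname{Ric}^{\rm lin}(h)$ be the Ricci tensor linearized at $\delta$. Its trace is $\mathcal S(h)$. The evolution equation for $K$ is
$$
\partial_tK_{ik}=-(\operatorname{Hess}_g\alpha)_{ik}+\alpha\big((\operatorname{Ric}_g)_{ik}+(\operatorname{tr}_gK)K_{ik}-2K_{il}K^l{}_k-\widehat{\operatorname{Ric}}_{ik}\big).
$$
Therefore
$$
\partial_th=-2K+O_1(r^{-1-2\tau}),\qquad \partial_tK=\operatorname{Ric}^{\rm lin}(h)-\partial^2\alpha+O(r^{-3-\varepsilon}).
$$
Take the trace of the second equation and use (7) and (25). This gives $\Delta\alpha=O(r^{-3-\varepsilon})$, so the limit defining $m_\alpha$ exists uniformly in $t$.

Substituting $-2K$ for $h$ in $U[e\cdot x,0]$ yields $\Pi(e,\cdot)-(e\cdot x)\operatorname{div}\Pi$. By (7) and (5),
$$
\partial_tC_R=P_R+O(R^{-\varepsilon}).
$$

Next, $\partial_t\Pi=T+O(r^{-3-\varepsilon})$, where
$$
T=\operatorname{Ric}^{\rm lin}(h)-\tfrac12\mathcal S(h)\,\delta-\partial^2\alpha+(\Delta\alpha)\,\delta.
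$$
For arbitrary $h$ and $\alpha$, we have $\operatorname{div}T=0$ and $\operatorname{tr}T=-\frac12\mathcal S(h)+2\Delta\alpha$. Extend $h$ and $\alpha$ from a neighborhood of $\{r=R\}$ smoothly to $\mathbb R^3$. By the divergence theorem, the flux of $T(e\times x,\cdot)$ through $\{r=R\}$ is zero. The flux of $T(x,\cdot)$ is
$$
\int_{\{r<R\}}\operatorname{tr}T\,dx=-8\pi E_R+2\int_{\{r=R\}}\partial_r\alpha\,dA_\delta .
$$
Hence $\partial_tJ_R=O(R^{-\varepsilon})$ and $\partial_tD_R=m_\alpha-E+O(R^{-\varepsilon})$, uniformly in $t$. Integrate in $t$ and let $R\to\infty$, noting that $E$ and $P$ are constant by Lemma 1.4(ii). ∎

*Proof of Theorem 5.1.* Apply Theorem 4.1 to the slices at times $0$ and $t$. By (9),
$$
\mathcal X(tP,0)=\frac tm\Big(1-\frac{E-m}{E}\Big)P=t\,\frac PE .
$$
With Proposition 5.2, this gives the law for $Z^\pm_\sigma$. By (1) and (22),
$$
v=\mathcal X(tP,0)-\Big([D]-\frac{t|P|^2}E\Big)\frac\xi m ,
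$$
which gives (26). Finally, $v$ is parallel to $P$ and $[J]=0$, so the claim for $s^\pm_\sigma$ follows from (23). ∎

Differentiating the limiting translation in (26) gives the velocity in Corollary 3.

**Remark 5.3 (The area correction is necessary).** If $P\ne0$, the leaves themselves move with velocity $P/E$ exactly when $m_\alpha=E+|P|^2/E$. The assumptions (25) do not force this identity. For $a\in\mathbb R$, replace $\alpha$ by $\alpha+a/r$ and $g_t$ by $g_t+a\,t^2\,\partial^2(1/r)$. To linear order, this changes the spacetime metric by a Lie derivative of the Minkowski metric. So $\widehat{\operatorname{Ric}}$ changes only by $\widehat O_1(r^{-2-2\tau})$. Since $1/r$ is harmonic, the condition on $\operatorname{tr}_gK$ is preserved as well. Thus (25) still holds, with the same initial data, while $m_\alpha$ becomes $m_\alpha-a$. The velocity of the leaves changes by $a\,\xi/m$, whereas the corrected centers still move with velocity $P/E$.
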